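\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\lqed}{\hfill$\triangle$\par\medskip}
\newcommand{\step}[1]{\bigskip\noindent{\bf STEP #1.}\ }
\newcommand{\calt}{{\cal T}}
\newcommand{\nbar}{{\overline N}}
\newcommand{\xbar}{{\overline X}}

\title{{\bf A Short Proof of Weinstein's Theorem on\\
Almost Invariant Submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

When a compact group acts linearly on a vector space, the mean of any
orbit is a fixed point.  On a riemannian manifold the mean must be
replaced by a center of mass.  Cartan \cite{ca} constructed one in
simply connected manifolds of nonpositive curvature, and Grove and
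Karcher \cite{gk} did so for small enough sets in any manifold.
Weinstein \cite{we} passed from points to submanifolds.  He showed
that submanifolds of bounded geometry whose mutual $C^1$ distances are
less than $\epsilon<\frac{1}{20000}$ have a canonical average, within
$136\sqrt\epsilon$ of each of them.  It follows that a submanifold
which is almost invariant under a compact group of isometries is close
to an invariant one.  Karcher and Zambon (\cite{za}, \S2) lowered the
bound to $2500\epsilon$ by sharpening one of Weinstein's estimates and
keeping the rest of his argument.

This paper gives a short proof of the theorem, with the bound
$50\epsilon$ for all $\epsilon<\frac{1}{400}$.

The average itself is Weinstein's.  Each submanifold $N_g$ of the
family carries, in a tube around it, a radial vector field $X_g$ and a
field $\Pi_g$ of projections onto the normal directions.  One rounds
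the mean of the $\Pi_g$ to a projection $Q$, as de la Harpe and
Karoubi \cite{hk} did, and takes the zeros of $Q\xbar$, where $\xbar$
is the mean of the $X_g$.  This way of cutting out a submanifold goes
back to Whitney \cite{wh}; in euclidean space it is also used to fit
manifolds to data \cite{filn}.

The difficulty lies in showing that the zero set is a submanifold
close to the $N_g$.  For this, \cite{we} uses Warner's comparison
theorem, a comparison theorem for Riccati equations with singular
initial data, two different vertical bundles, estimates relating the
nearest-point maps of two submanifolds, the holonomy around a geodesic
polygon, and degree theory.  The Riccati equations are replaced in
\cite{za} by the inversion of a block matrix of Jacobi fields.  We
need none of these tools, because of three observations.

First, what we need to know about the tube around one submanifold
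follows from a single inequality, (\ref{eq-basic}), which limits the
sideways derivative of a field parallel along the normal geodesics.
Here we build on both earlier proofs: the derivative of $\Pi_g$ is
bounded by commuting covariant derivatives in \cite{we}, Proposition
3.8, and that of $X_g$ by comparing Jacobi fields with affine ones in
\cite{za}.  The one inequality does both jobs, and a third as well.

Second, the average lies at a distance of order $\epsilon$ from the
$N_g$, so errors proportional to the distance from $N_g$ are harmless.
We may therefore compare two submanifolds at a point of one of them,
where the comparison is the hypothesis, and carry the result along a
geodesic by a Lipschitz bound.  Lemma \ref{lem-compare} does this in a
few lines and takes the place of \S3.6 of \cite{we}.

Third, after parallel translation to the foot point, the equation
$Q\xbar=0$ on a normal slice is a fixed point problem for a
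contraction.  This yields existence, uniqueness and the $C^0$ estimate
together.

Section \ref{sec-def} contains the definitions and the statements of
the theorems.  Section \ref{sec-tube} treats one submanifold, and
Section \ref{sec-main} treats the family.  Section \ref{sec-final}
comments on the hypotheses; in particular, one of Weinstein's
conditions turns out to be unnecessary.  No lemma of \cite{we} or
\cite{za} is assumed, and the constants are chosen for easy
arithmetic.

Manifolds are smooth and finite dimensional, and need not be complete.
We write $D$ for the Levi-Civita connection, $R$ for its curvature, and
$\|\cdot\|$ for operator norms.  For a field $A$ of endomorphisms,
$\|DA\|$ is the supremum of $\|D_wA\|$ over unit vectors $w$ at the
point in question.

\section{Gentle pairs and the distance between submanifolds}
\label{sec-def}

Let $N$ be a closed submanifold of a riemannian manifold $M$, let
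$\rho_N$ be the distance from $N$, and let $\nu^rN$ be the set of
vectors of length less than $r$ in the normal bundle $\nu N$.  The
{\bf $r$-tube} is $\calt^rN=\exp(\nu^rN)$.  The pair $(M,N)$ is
{\bf gentle} if: (i) $\exp$ is defined on $\nu^1N$ and embeds it;
(ii) the sectional curvatures on $\calt^1N$ lie in $[-1,1]$;
(iii) the injectivity radius of $M$ is at least $1$ on $\calt^1N$.
As usual,
\begin{equation}
\label{eq-tube}
\calt^1N=\{\rho_N<1\},\qquad \rho_N(\exp v)=|v|
\quad\mbox{for }v\in\nu^1N.
\end{equation}
Condition (iii) plays no role beyond this standard fact.\footnote{By
the Gauss lemma, $|v|$ changes no faster than arc length along a path
in the tube.  So it suffices to see that a path of length $\ell<1$
starting on $N$ stays in the tube.  A first point outside would be a
limit of points $\exp v_i$ with $|v_i|\le\ell$.  The base points of
the $v_i$ stay in a compact set.  This is clear if $N$ is compact or
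$M$ is complete, and otherwise follows from (iii), which makes closed
balls of radius less than $1$ about points of the tube compact.  A
subsequence of the $v_i$ then converges in $\nu^1N$, so the point is in
the tube after all.}

For $v\in\nu^1N$ based at $p$, let $\tau_v:T_pM\to T_{\exp v}M$ be
parallel translation along $t\mapsto\exp tv$.  The {\bf vertical} and
{\bf horizontal} spaces at $\exp v$ are $\tau_v(\nu_pN)$ and
$\tau_v(T_pN)$.  We let $\Pi_N$ be the orthogonal projection onto the
vertical space, and we define the {\bf radial field} by
$$X_N(\exp v)=\tau_vv.$$
Thus $X_N$ is vertical and $|X_N|=\rho_N$.  It is the gradient of
$\frac12\rho_N^2$.

\subsection{Distance between subspaces}

Let $E_s$ be a curve of subspaces of a euclidean space, with orthogonal
projections $P_s$.  Differentiating $P^2=P$ shows that the symmetric
operator $\dot P$ exchanges $E$ and $E^\perp$.  Differentiating $Pz=z$
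gives $\dot Pz=(I-P)\dot z$ for any curve $z_s\in E_s$.  Hence
\begin{equation}
\label{eq-speed}
\|\dot P\|\mbox{ is the norm of the linear map }
E\to E^\perp,\quad z\mapsto (I-P)\dot z .
\end{equation}
Taking this number as the speed of the curve, one defines $d(E,E')$ as
the infimum of the lengths of curves from $E$ to $E'$.  This is the
Finsler distance of \cite{we}.  We need only the inequalities
\begin{equation}
\label{eq-finsler}
\|P_E-P_{E'}\|\le d(E,E'),\qquad
d(E,{\rm graph}\,L)\le\|L\|\quad\mbox{for }L:E\to E^\perp .
\end{equation}
The first is immediate.  For the second, follow the graphs of $sL$,
$0\le s\le1$, and apply (\ref{eq-speed}) to $z_s=y+sLy$, which
satisfies $|\dot z_s|\le\|L\|\,|z_s|$.

\subsection{The $C^1$ distance and the theorems}

Suppose that $N'$ is the image under $\exp$ of a section of $\nu^1N$.
The {\bf $C^1$ distance} from $N$ to $N'$ is then
$$d(N,N')=\sup_{x\in N'}\ \max\big\{\rho_N(x),\
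d\big(T_xN',\ker\Pi_N(x)\big)\big\}.$$
An upper bound on $d(N,N')$ is always understood to include the
assertion that $N'$ has this form.

\begin{thm}
\label{thm-inv}
Suppose that a compact group $G$ acts on $M$ by isometries, that
$(M,N)$ is gentle, and that $d(N,gN)<\epsilon<\frac1{400}$ for every
$g\in G$.  Then some $G$-invariant submanifold $\nbar$ satisfies
$d(N,\nbar)<50\epsilon$.
\end{thm}

As in \cite{we}, this is a consequence of a theorem about families
$\{N_g\}$ indexed by a probability space $G$.  We abbreviate
$\rho_{N_g},X_{N_g},\Pi_{N_g}$ to $\rho_g,X_g,\Pi_g$.  We also follow
\cite{we} in taking the word {\bf measurable} to include permission to
differentiate under the integral sign: the means over $g$ of $X_g$ and
$\Pi_g$ are smooth, and their derivatives are the means of the
derivatives.  (See \S\ref{subsec-meas} for a weaker hypothesis.)

\begin{thm}
\label{thm-avg}
Let $\{N_g\}_{g\in G}$ be a measurable family of closed submanifolds of
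$M$.  Suppose that each $(M,N_g)$ is gentle and that
$d(N_g,N_h)<\epsilon<\frac1{400}$ for all $g,h\in G$.  Then the family
has a canonically defined {\bf center of mass}, a submanifold $\nbar$
such that, for every $g$,
$$d(N_g,\nbar)<50\epsilon\qquad\mbox{and}\qquad
\rho_g\le2\epsilon\ \mbox{ on }\nbar .$$
If $\phi$ is an isometry of $M$ and $\theta$ is a measure preserving
automorphism of $G$, the center of mass of $\{\phi N_{\theta(g)}\}$ is
$\phi\nbar$.
\end{thm}

Since $50\epsilon<136\sqrt\epsilon$ in this range, these statements
contain Theorems 2.2 and 2.3 of \cite{we}, as well as the improvement
in \cite{za}.

To deduce Theorem \ref{thm-inv}, give $G$ its Haar probability measure
and put $N_g=gN$.  The fields $X_g$ and $\Pi_g$ are the translates by
$g$ of $X_N$ and $\Pi_N$, so they and all their derivatives are
continuous in $g$.  Moreover $d(gN,hN)=d(N,g^{-1}hN)<\epsilon$.  Each
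element of $G$ permutes the family by a left translation, which
preserves the measure, and so it maps $\nbar$ to itself.

\section{Geometry near one submanifold}
\label{sec-tube}

Throughout this section $(M,N)$ is a gentle pair, and we omit the
subscript $N$.

\subsection{Curvature and second fundamental form}

Both bounds in the next lemma are classical in nature.  The first is
Berger's (see \cite{ka}), and the test field for the second is the one
in \cite{we}, Proposition 3.1.

\begin{lemma}
\label{lem-curv}
On $\calt^1N$ we have $|R(u,v)w|\le\frac43|u||v||w|$.  The second
fundamental form of $N$ satisfies $|B(u,u')|\le\frac43|u||u'|$.
\end{lemma}

\pf The symmetric operator $u\mapsto R(u,v)v$ has norm at most $|v|^2$.
For unit vectors $u,v,w$, polarization therefore bounds the length of
$S(u;v,w)=R(u,v)w+R(u,w)v$ by $\frac12(|v+w|^2+|v-w|^2)=2$.  The
Bianchi identity gives $3R(u,v)w=S(u;v,w)-S(v;u,w)$, and the first
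bound follows.

Now let $u$ and $n$ be unit tangent and normal vectors at a point of
$N$, and let $0<\ell<1$.  By (\ref{eq-tube}), the geodesic $\exp tn$,
$0\le t\le\ell$, is a shortest path from $N$ to its endpoint.  Extend
$u$ along it by parallel translation.  The second variation in the
direction $(1-t/\ell)u$ is nonnegative and the curvature is at least
$-1$, so
$$\langle B(u,u),n\rangle\le
\int_0^\ell\big(\ell^{-2}+(1-t/\ell)^2\big)\,dt=\frac1\ell+\frac\ell3 .$$
Letting $\ell\to1$ and using both $n$ and $-n$, we see that the
symmetric form $\langle B(\cdot,\cdot),n\rangle$ has norm at most
$\frac43$.
\qed

\subsection{Variations through normal geodesics}

Given a vector field $Y$ on a tube and a point $p\in N$, we transfer
$Y$ from the normal slice through $p$ to the vector space $T_pM$ by
setting
$$\widehat Y(v)=\tau_v^{-1}Y(\exp v),\qquad v\in\nu_pN .$$
For example, $\widehat X(v)=v$.  We write $d_v\widehat Y$ for the
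ordinary derivative at $v$ of this map between vector spaces.

\begin{prop}
\label{prop-tube}
Let $v\in\nu_pN$ have length $r\le\frac1{12}$.  At the point
$x=\exp v$,
\begin{itemize}
\item[\rm(a)] $\|D\Pi\|\le2$;
\item[\rm(b)] $\|DX-\Pi\|\le4r$;
\item[\rm(c)] $\|d_v\widehat Y\|\le2\|DY\|+|Y|$ for every vector field
$Y$ defined near $x$.
\end{itemize}
\end{prop}

\pf Let $v(s)$ be a curve in $\nu^1N$ with $v(0)=v$, and put
$f(s,t)=\exp(tv(s))$ for $0\le t\le1$.  All $s$-derivatives below are
taken at $s=0$.  We identify the tangent spaces along $f(0,\cdot)$ by
parallel translation, so that $\Pi$ becomes a constant projection.  Put
$$J(t)=\partial_sf,\qquad a=J(0),\qquad b=\Pi J'(0),\qquad w=J(1),
\qquad m=\max_t|J(t)| .$$
The vector $a$ is tangent to $N$ and $b$ is normal.  By (i), every
$w\in T_xM$ arises from some curve $v(s)$.

Let $V$ be a vector field along $f$ which is parallel in $t$.  Then
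$D_tD_sV=R(\partial_tf,J)V$ with $|\partial_tf|=r$, so Lemma
\ref{lem-curv} gives
\begin{equation}
\label{eq-basic}
|D_sV(t)-D_sV(0)|\le\tfrac43\,rm|V| .
\end{equation}
Suppose also that $V(s,0)$ is normal to $N$ for all $s$.  The
tangential part of $D_sV(0)$ is then determined by $B(a,\cdot)$ and has
length at most $\frac43m|V|$.  Since $\frac43(1+r)\le\frac32$,
\begin{equation}
\label{eq-normal}
|D_sV(t)-\Pi D_sV(0)|\le\tfrac32\,m|V| .
\end{equation}

One such field is $V=\partial_tf$, for which $D_sV=J'$ and $|V|=r$.
From (\ref{eq-normal}) and its integral over $[0,t]$ we obtain
\begin{equation}
\label{eq-jacobi}
|J'(t)-b|\le\tfrac32\,rm,\qquad |J(t)-a-tb|\le\tfrac32\,rm .
\end{equation}
As $a\perp b$, we have $|a+tb|\le|a+b|\le|w|+\frac32rm$.  Hence
$m\le|w|+3rm\le|w|+\frac14m$, that is,
\begin{equation}
\label{eq-m}
\tfrac32\,m\le2|w| .
\end{equation}

(a) Every vertical vector at $x$ is the value $V(0,1)$ of a field to
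which (\ref{eq-normal}) applies, and $V(s,1)$ is vertical for all $s$.
By (\ref{eq-normal}) and (\ref{eq-m}),
$|(I-\Pi)D_sV(1)|\le2|w||V|$.  Now (\ref{eq-speed}), in a parallel
frame along $f(\cdot,1)$, gives $\|D_w\Pi\|\le2|w|$.

(b) Since $X(f(s,1))=\partial_tf(s,1)$, we have $D_wX=J'(1)$.  Also
$\Pi w-b=\Pi(J(1)-a-b)$.  By (\ref{eq-jacobi}) and (\ref{eq-m}), both
$D_wX$ and $\Pi w$ are within $2r|w|$ of $b$.

(c) Take $v(s)=v+su$ with $u\in\nu_pN$.  Then $a=0$ and $b=u$, so
$|w-u|\le2r|w|\le\frac16|w|$, and in particular $|w|\le2|u|$.  For a
unit vector $z\in T_pM$, let $V(s,t)=\tau_{tv(s)}z$.  Here
$D_sV(0)=0$, so (\ref{eq-basic}) and (\ref{eq-m}) give
$|D_sV(1)|\le2r|w|\le|u|$.  Differentiating
$\langle\widehat Y(v+su),z\rangle=\langle Y(f(s,1)),V(s,1)\rangle$, we
find
$$\langle d_v\widehat Y(u),z\rangle
=\langle D_wY,V\rangle+\langle Y,D_sV(1)\rangle
\le\big(2\|DY\|+|Y|\big)|u| .$$
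\qed

\section{The main theorem}
\label{sec-main}

We now prove Theorem \ref{thm-avg}.  Here is the plan.  On the open
set
$$U=\bigcup_{g\in G}\calt^{1/100}N_g$$
we form the means
$$\xbar=\int_GX_g\,dg,\qquad A=\int_G\Pi_g\,dg .$$
We let $Q$ be the orthogonal projection onto the sum of the eigenspaces
of $A$ with eigenvalue greater than $\frac12$, and we define
\begin{equation}
\label{eq-def}
F=Q\xbar,\qquad \nbar=\{x\in U\mid F(x)=0\} .
\end{equation}
Step 1 shows that the means exist on $U$.  The definition involves only
the metric, the family and the measure, so it has the required
equivariance.  Steps 1 and 2 show that $F$ is $C^1$ close to the radial
field of any member of the family.  Step 3 finds one zero of $F$ in
each normal slice of that member, and Step 4 estimates the tangent
spaces of $\nbar$.

Fix an arbitrary $e\in G$.  We work in the tube
$\calt=\calt^{1/100}N_e$ and measure errors by the function
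$$\delta=\rho_e+\epsilon<\tfrac1{100}+\tfrac1{400}=\tfrac1{80}.$$
The symbol $\triangle$ closes the proofs of the lemmas.

\step1 We compare each $N_g$ with $N_e$.

\begin{lemma}
\label{lem-compare}
For every $g$, the fields $X_g$ and $\Pi_g$ are defined on $\calt$ and
satisfy
$$|X_g|\le\delta,\qquad \|D\Pi_g\|\le2,\qquad
\|\Pi_g-\Pi_e\|\le2\delta,\qquad \|DX_g-\Pi_e\|\le6\delta .$$
The same four inequalities hold with $\xbar$ and $A$ in place of $X_g$
and $\Pi_g$.
\end{lemma}

\pf At a point of $N_e$, the hypothesis $d(N_g,N_e)<\epsilon$ and
(\ref{eq-finsler}) give $\rho_g<\epsilon$ and
$\|\Pi_g-\Pi_e\|<\epsilon$.  Thus $\rho_g\le\delta<\frac1{12}$ on
$\calt$, and Proposition \ref{prop-tube} applies to $N_g$ there.  This
proves the first two inequalities.  Along a geodesic leaving $N_e$
normally, $\Pi_e$ is parallel and $\Pi_g$ changes at rate at most $2$,
so $\|\Pi_g-\Pi_e\|\le\epsilon+2\rho_e\le2\delta$.  Adding
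$\|DX_g-\Pi_g\|\le4\delta$ gives the last inequality.  All four are
preserved by averaging.
\lqed

\step2 We pass from $A$ to $Q$ by the usual resolvent argument
(compare \cite{hk} and the appendix of \cite{we}).

\begin{lemma}
\label{lem-F}
The fields $Q$ and $F$ are smooth on $\calt$ and satisfy
$$\|Q-\Pi_e\|\le4\delta,\qquad |F|\le\delta,\qquad
\|DF-\Pi_e\|\le15\delta .$$
\end{lemma}

\pf The symmetric operator $A$ is within $2\delta<\frac1{40}$ of the
projection $\Pi_e$, so each of its eigenvalues is within $2\delta$ of
$0$ or $1$.  Hence $\|Q-A\|\le2\delta$ and $\|Q-\Pi_e\|\le4\delta$.  On
the circle $|\lambda-1|=\frac12$, the resolvent of $A$ has norm at most
$(\frac12-\frac1{40})^{-1}=\frac{40}{19}$.  Integrating around this
circle, we have
$$Q=\frac1{2\pi i}\oint(\lambda-A)^{-1}d\lambda,\qquad
D_wQ=\frac1{2\pi i}\oint(\lambda-A)^{-1}(D_wA)(\lambda-A)^{-1}d\lambda .$$
So $Q$ is smooth, and $\|DQ\|\le\frac12(\frac{40}{19})^2\cdot2<5$.
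Finally, $|F|\le|\xbar|\le\delta$, and the three terms on the right of
$$D_wF-\Pi_ew=(D_wQ)\xbar+Q(D_w\xbar-\Pi_ew)+(Q-\Pi_e)\Pi_ew$$
have lengths at most $5\delta|w|$, $6\delta|w|$ and $4\delta|w|$.
\lqed

\step3 We solve $F=0$ in each normal slice.

\begin{lemma}
\label{lem-section}
The set $\nbar\cap\calt$ is the image under $\exp$ of a smooth section
of $\nu N_e$ whose length is everywhere at most $2\epsilon$.
\end{lemma}

\pf Since $QF=F$, we have $|F-\Pi_eF|\le4\delta|F|$ with $4\delta<1$.
So $F$ and $\Pi_eF$ have the same zeros.

Put $Y=X_e-F$.  Lemma \ref{lem-F} and Proposition \ref{prop-tube}(b)
give $|Y|\le2\delta$ and $\|DY\|\le19\delta$.  For $p\in N_e$, define a
map $\Phi$ from the open ball of radius $\frac1{100}$ in $\nu_pN_e$ to
$\nu_pN_e$ by
$$\Phi(v)=\Pi_e(p)\widehat Y(v)=v-\tau_v^{-1}(\Pi_eF)(\exp v).$$
Its fixed points correspond exactly to the zeros of $F$ in the normal
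slice of $\calt$ through $p$.  By Proposition \ref{prop-tube}(c),
$$\|d_v\Phi\|\le2\cdot19\delta+2\delta=40\delta<\tfrac12 ,$$
so $\Phi$ has at most one fixed point.  Since
$|\Phi(0)|\le|F(p)|\le\epsilon$, the contraction $\Phi$ maps the closed
ball of radius $2\epsilon$ into itself and has a fixed point there.
The map $\Phi$ is smooth in $(p,v)$ and $I-d_v\Phi$ is invertible, so
the fixed point is a smooth function of $p$ by the implicit function
theorem.
\lqed

The element $e$ was arbitrary.  Any point of $\nbar$ lies in some
$\calt^{1/100}N_h$, so by the lemma it is within $2\epsilon$ of $N_h$,
and hence within $3\epsilon<\frac1{100}$ of $N_e$.  Thus
$\nbar\subset\calt$, and Lemma \ref{lem-section} describes all of
$\nbar$.

\step4 Let $x\in\nbar$ and $w\in T_x\nbar$.  Then $D_wF=0$ and
$\delta(x)\le3\epsilon$, so Lemma \ref{lem-F} gives
$$|\Pi_ew|\le45\epsilon|w|\le\tfrac18|w| .$$
The horizontal part of $w$ therefore has length at least
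$(\frac{63}{64})^{1/2}|w|$.  The space $T_x\nbar$ has the same dimension
as the horizontal space $\ker\Pi_e(x)$, so it is the graph over that
space of a linear map of norm at most
$45(\frac{64}{63})^{1/2}\epsilon<46\epsilon$.  By (\ref{eq-finsler})
and the bound $\rho_e\le2\epsilon$ on $\nbar$, we conclude that
$d(N_e,\nbar)\le46\epsilon<50\epsilon$.  This holds for every $e\in G$,
which completes the proof of Theorem \ref{thm-avg}.
\qed

\section{Final remarks}
\label{sec-final}

\subsection{The injectivity radius}

Remark 2.1 of \cite{we} raises the possibility that condition (iii) is
not needed.  We used it only to justify (\ref{eq-tube}), and only for a
noncompact submanifold of an incomplete manifold.  Both theorems
therefore hold without (iii) whenever the submanifolds are compact or
$M$ is complete.

\subsection{Measurability}
\label{subsec-meas}

Suppose only that $X_g(x)$ and $\Pi_g(x)$ are measurable functions of
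$g$ for each $x\in U$.  The bounds of Lemma \ref{lem-compare} are
uniform in $g$.  By dominated convergence, $\xbar$ and $A$ are then of
class $C^1$ and may be differentiated once under the integral sign.
The proof uses no higher derivatives, so it gives a $C^1$ submanifold
$\nbar$ with the same estimates.

\subsection{Relation to the original average}

For $\epsilon<\frac1{20000}$, Weinstein's center of mass is the zero
set of $Q\xbar$ in $\bigcap_g\calt^{100\epsilon}N_g$.  That region lies
in $U$ and contains our $\nbar$, so the two submanifolds coincide.  The
constants of Theorem \ref{thm-avg} thus apply wherever the original
average is used, for instance in the symplectic construction of
\cite{za}.  Since we estimate only first derivatives of $F$, we obtain
no information on the question, asked in \S6.1 of \cite{we}, of whether
$(M,\nbar)$ is itself gentle.

\begin{thebibliography}{9}

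\bibitem{ca}
Cartan, \'E., {\em Le\c{c}ons sur la g\'eom\'etrie des espaces de
Riemann}, Gauthier-Villars, Paris, 1928.

\bibitem{hk}
de la Harpe, P., and Karoubi, M., Repr\'esentations approch\'ees d'un
groupe dans une alg\`ebre de Banach, {\em Manuscripta Math.} {\bf 22}
(1977), 293--310.

\bibitem{filn}
Fefferman, C., Ivanov, S., Lassas, M., and Narayanan, H., Fitting a
manifold of large reach to noisy data, arXiv:1910.05084.

\bibitem{gk}
Grove, K., and Karcher, H., How to conjugate $C^1$-close group actions,
{\em Math. Z.} {\bf 132} (1973), 11--20.

\bibitem{ka}
Karcher, H., A short proof of Berger's curvature tensor estimates,
{\em Proc. Amer. Math. Soc.} {\bf 26} (1970), 642--644.

\bibitem{we}
Weinstein, A., Almost invariant submanifolds for compact group actions,
{\em J. Eur. Math. Soc.} {\bf 2} (2000), 53--86.  Numbering as in
arXiv:math/9908133.

\bibitem{wh}
Whitney, H., Differentiable manifolds, {\em Ann. of Math.} {\bf 37}
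(1936), 645--680.

\bibitem{za}
Zambon, M., Submanifold averaging in Riemannian and symplectic
geometry, {\em J. Eur. Math. Soc.} {\bf 8} (2006), 77--122.

\end{thebibliography}

\end{document}
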